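\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}

\begin{document}
\title[The planar large sieve by averaging over circles]
{The planar large sieve for Hermite windows by averaging over circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large sieve inequality of Abreu and Speckbacher
for the short-time Fourier transform with Hermite windows. Cauchy's formula
yields a sub-mean value inequality on circles, and integrating it gives the
sieve. For $p=1$ we obtain their theorem exactly as stated. We obtain their
$L^p$ bound in terms of the maximum Nyquist density for $1\le p\le 2$, and
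show that it is false for every $p>2$. Their finer bound, in terms of a
weighted density, is false already for $p=2$. The same short argument gives
corrected forms of both bounds for all $1\le p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A large sieve inequality limits the share of the norm of a function that a
sparse set can carry. The classical examples concern trigonometric
polynomials and come from number theory \cite{Montgomery}. Donoho and Logan
\cite{DonohoLogan} proved such inequalities for band-limited signals, with
sparsity measured by the largest portion of the set that fits in an interval
of given length. When the share of the $L^1$-norm is below $1/2$, noise
supported on the set can be removed by $L^1$-minimization
\cite{DonohoLogan,DonohoStark}.

Abreu and Speckbacher \cite{Planar,AS} carried this principle to the
time-frequency plane. Let $V_{h_r}f$ be the short-time Fourier transform
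(STFT) of $f$ with the $r$th Hermite function as window, and let $M^p$ be the
modulation space. For measurable $\Delta\subset\R^2$, the quantity to be
estimated is
\[
\delta_p(\Delta):=\sup_{0\ne f\in M^p}
\frac{\|V_{h_r}f\cdot\chi_\Delta\|_p^p}{\|V_{h_r}f\|_p^p}.
\]
Write $D_R$ for the disc of radius $R$ about the origin, $L_r$ for the $r$th
Laguerre polynomial, and $\ell_r(w):=L_r(\pi|w|^2)e^{-\pi|w|^2/2}$. For
$a,q\ge0$ and $0<R<\infty$ put
\[
A_r^{(a)}(\Delta,R):=\sup_{w\in\R^2}\int_{\Delta\cap(w+D_R)}|\ell_r(w-z)|^a\,dz,
\qquad
C_r^{(q)}(R):=\int_{D_R}|\ell_r(u)|^q\,du,
\]
where $|\ell_r|^0:=1$. The quantities used in \cite{AS} are the \emph{maximum
Nyquist density} $\rho:=A_r^{(0)}$, the weighted density $A_r:=A_r^{(1)}$, and
the constant
\[
C_r(R):=C_r^{(2)}(R)=\int_0^{\pi R^2}L_r(t)^2e^{-t}\,dt .
\]
The main theorem of that paper, \cite[Theorem 3]{AS}, asserts that
\begin{equation}\label{AS}
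\delta_p(\Delta)\le\frac{A_r(\Delta,R)}{C_r(R)}\le\frac{\rho(\Delta,R)}{C_r(R)}
\end{equation}
for $1\le p<\infty$. Its case $p=1$ contains the theorem displayed in the
introduction of \cite{AS}, and is the case on which the recovery results there
rest. We prove the following.

\medskip
\noindent\textbf{Theorem.} \emph{For $1\le p<\infty$ and $a\ge0$ one has
$\delta_p(\Delta)\le A_r^{(a)}(\Delta,R)/C_r^{(p+a)}(R)$. In particular,}
\[
\delta_p(\Delta)\le\frac{A_r^{(2-p)}(\Delta,R)}{C_r(R)}
\le\frac{\rho(\Delta,R)}{C_r(R)},\qquad 1\le p\le2 .
\]

This is not \eqref{AS} for all $p$, and no proof of that statement can exist,
because it is false. The precise situation is as follows.
\begin{enumerate}
\item For $p=1$ we prove \eqref{AS} in full.
\item We prove $\delta_p\le\rho/C_r$ for $1\le p\le2$. This is its whole range
of validity: it fails for every $p>2$ and every $r$
(Corollary~\ref{cor:false}).
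\item The bound $\delta_p\le A_r/C_r$ therefore fails for $p>2$ as well. For
the Gaussian window it also fails for $p=2$ and for $p$ slightly below $2$
(Proposition~\ref{prop:two}). For the remaining $p\in(1,2)$ we neither prove
nor disprove it. The argument in \cite{AS} does not settle these exponents
either, since it passes from $p=1$ to $p>1$ by an invalid interpolation step
(Remark~\ref{rem:interp}).
\end{enumerate}

The proof in \cite{AS} expresses all the transforms $V_{h_r}h_j$ through
complex Hermite polynomials and shows that these are orthogonal on discs. It
deduces a local reproducing formula extending that of Seip \cite{Seip},
inserts this in an abstract Schur-type test, and interpolates. The later
versions for wavelets \cite{Wavelet} and for operators \cite{Quantum} also
combine a local reproducing formula with an abstract sieve. The proof below
needs none of these steps. It uses Leibniz's rule, Cauchy's formula, Jensen's
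inequality and Tonelli's theorem, and it treats all $p$ at once.

Its ingredients have clear precedents. Integrating a sub-mean value inequality
is the standard way to estimate Carleson measures in Fock spaces \cite{Zhu}.
The closest earlier work is that of Knutsen \cite[Lemmas 3.2 and 3.3]{Knutsen},
who obtained the case $r=0$, $a=0$ of the Theorem in this way from
subharmonicity. For $r\ge1$ the transform is no longer a weighted entire
function. What replaces subharmonicity is the fact that twisted means over
circles act on Hermite functions as multiplication by Laguerre functions. This
identity is classical on the Heisenberg group \cite{Thangavelu}, and it is the
radial derivative of the local reproducing formula of \cite{AS}. We derive it
from scratch in a few lines, and observe that one circle at a time is all that
the sieve requires.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:proof} contains
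the entire proof. Section~\ref{sec:opt}, which the proof does not use,
discusses optimality and gives the counterexamples. Two open problems are
listed in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prel}

\subsection{The short-time Fourier transform and modulation spaces}

We identify $w=(y,\eta)\in\R^2$ with $y+i\eta\in\C$ and set
$\pi(w)g(t):=e^{2\pi i\eta t}g(t-y)$. The operators $\pi(z)\pi(w)$ and
$\pi(z+w)$ differ by a factor of modulus one. For $f\in\Sch'(\R)$ and
$g\in\Sch(\R)$, the bracket $\langle f,g\rangle$ extends the inner product of
$L^2(\R)$, and $\langle g,f\rangle$ denotes its complex conjugate. The STFT is
the continuous function
\[
V_gf(w):=\langle f,\pi(w)g\rangle .
\]
The space $M^p$ consists of the $f\in\Sch'(\R)$ with $V_{h_r}f\in L^p(\R^2)$.
It does not depend on $r$, and $\|V_{h_r}f\|_2=\|f\|_2$; see \cite{Charly}.

\subsection{Hermite functions and Laguerre polynomials}

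For $r\in\mathbb N_0$, the Laguerre polynomials and the orthonormal Hermite
functions are
\[
L_r(t)=\sum_{k=0}^r\binom rk\frac{(-t)^k}{k!},\qquad
h_r(t)=c_r\Big(-\frac12\Big)^re^{\pi t^2}\frac{d^r}{dt^r}e^{-2\pi t^2},
\]
where $c_r=2^{1/4}(\pi^rr!)^{-1/2}$. Equivalently,
\begin{equation}\label{gen}
h_r=c_r\,\partial_s^rG_s\big|_{s=0},\qquad
G_s(t):=e^{\pi t^2-2\pi(t-s/2)^2}=e^{-\pi t^2+2\pi ts-\pi s^2/2}.
\end{equation}
The map $s\mapsto G_s$ is holomorphic from $\C$ to $\Sch(\R)$, because all
derivatives of $G_s(t)$ decay rapidly in $t$, locally uniformly in $s$.
Comparing exponents gives
\begin{equation}\label{shift}
\pi(w)G_s=e^{i\pi y\eta-\pi|w|^2/2}\,e^{-\pi\overline ws}\,G_{s+w}.
\end{equation}
Indeed, both sides have the exponent
$-\pi t^2+2\pi t(s+w)-\pi y^2-2\pi ys-\pi s^2/2$.

\section{Mean values on circles and Nyquist density estimates}\label{sec:proof}

\subsection{A sub-mean value inequality for Hermite windows}

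\begin{proposition}\label{prop:mean}
For $f\in\Sch'(\R)$ and $z,w\in\C$,
\begin{equation}\label{mean}
|\ell_r(w)|\,|V_{h_r}f(z)|\le\frac1{2\pi}\int_0^{2\pi}
|V_{h_r}f(z+e^{i\theta}w)|\,d\theta .
\end{equation}
\end{proposition}

\noindent\textbf{Proof:} Replacing $f$ by $\pi(z)^*f$ translates $|V_{h_r}f|$,
so we may assume $z=0$. The function $\Phi(s):=c_r\langle G_s,f\rangle$ is
entire. Pair \eqref{shift} with $f$ and differentiate $r$ times at $s=0$. By
\eqref{gen} and Leibniz's rule,
\begin{equation}\label{P}
|V_{h_r}f(w)|=e^{-\pi|w|^2/2}|P(w)|,\qquad
P(w):=\sum_{k=0}^r\binom rk(-\pi\overline w)^k\,\Phi^{(r-k)}(w).
\end{equation}
By Cauchy's formula, the mean of $\overline w^k\Phi^{(r-k)}(w)$ over a circle
about the origin is $|w|^{2k}\Phi^{(r)}(0)/k!$. Since $\Phi^{(r)}(0)=P(0)$,
summing over $k$ gives
\[
\frac1{2\pi}\int_0^{2\pi}P(e^{i\theta}w)\,d\theta=L_r(\pi|w|^2)\,P(0).
\]
Take absolute values and multiply by $e^{-\pi|w|^2/2}$. \hfill$\Box$

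\medskip
Formula \eqref{P} is the usual link between Hermite windows and polyanalytic
functions \cite{Abreu}. For $f=h_r$, orthonormality and \eqref{gen} give
$\Phi(s)=s^r/r!$, so that $P(w)=L_r(\pi|w|^2)$. With the Cauchy--Schwarz
inequality, this recovers the well-known facts
\begin{equation}\label{ell}
|\ell_r|=|V_{h_r}h_r|\le1 .
\end{equation}

\subsection{The sieve inequality with explicit constants}

\begin{theorem}\label{thm:main}
Let $\Delta\subset\R^2$ be measurable, $r\in\mathbb N_0$, $0<R<\infty$,
$1\le p<\infty$ and $a\ge0$. Then every $f\in M^p$ satisfies
\begin{equation}\label{main}
\|V_{h_r}f\cdot\chi_\Delta\|_p^p\le
\frac{A_r^{(a)}(\Delta,R)}{C_r^{(p+a)}(R)}\,\|V_{h_r}f\|_p^p .
\end{equation}
In particular, for $1\le p\le2$,
\begin{equation}\label{main2}
\delta_p(\Delta)\le\frac{A_r^{(2-p)}(\Delta,R)}{C_r(R)}
\le\frac{\rho(\Delta,R)}{C_r(R)},
\end{equation}
which for $p=1$ is \eqref{AS}.
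\end{theorem}

\noindent\textbf{Proof:} Let $F:=V_{h_r}f$ and
$\omega:=|\ell_r|^a\chi_{D_R}$. By \eqref{mean} and Jensen's inequality,
\[
|\ell_r(u)|^p|F(z)|^p\le\frac1{2\pi}\int_0^{2\pi}|F(z+e^{i\theta}u)|^p\,d\theta .
\]
Integrate against $\omega(u)\,du$. This measure is rotation invariant, so the
average over $\theta$ disappears:
\[
C_r^{(p+a)}(R)\,|F(z)|^p\le\int_{\R^2}|F(w)|^p\,\omega(w-z)\,dw .
\]
Now integrate over $z\in\Delta$. By Tonelli's theorem,
\[
C_r^{(p+a)}(R)\int_\Delta|F|^p
\le\int_{\R^2}|F(w)|^p\int_\Delta\omega(w-z)\,dz\,dw
\le A_r^{(a)}(\Delta,R)\,\|F\|_p^p .
\]
The constant on the left is positive because $\ell_r(0)=1$, and \eqref{main}
follows. For \eqref{main2}, take $a=2-p$ and use $|\ell_r|\le1$.
\hfill$\Box$

\begin{remark}\label{rem:all}
The choices $a=0$ and $a=1$ keep the two densities of \eqref{AS}, and give for
every $1\le p<\infty$ the corrected bounds
\begin{equation}\label{allp}
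\delta_p(\Delta)\le\frac{\rho(\Delta,R)}{C_r^{(p)}(R)},\qquad
\delta_p(\Delta)\le\frac{A_r(\Delta,R)}{C_r^{(p+1)}(R)} .
\end{equation}
For $p<2$ the first improves on $\rho/C_r$, since $C_r^{(p)}(R)>C_r(R)$. For
the Gaussian, $C_0^{(q)}(R)=\frac2q(1-e^{-q\pi R^2/2})$, so the second exceeds
$A_0/C_0$ by a factor of at most $(p+1)/2$.
\end{remark}

\begin{remark}
In the last step of the proof, $\chi_\Delta(z)\,dz$ may be replaced by any
$\sigma$-finite positive Borel measure. Counting measures give the
corresponding estimates for discrete Gabor systems.
\end{remark}

\section{Optimality and the range of exponents}\label{sec:opt}

\subsection{One small disc}

The first constant in \eqref{allp} cannot be improved in the limit
$R\to\infty$.

\begin{proposition}\label{prop:one}
For every $r\in\mathbb N_0$ and $1\le p<\infty$,
\[
\lim_{\varepsilon\to0}\frac{\delta_p(D_\varepsilon)}{\pi\varepsilon^2}
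=\frac1{\|\ell_r\|_p^p}=\lim_{R\to\infty}\frac1{C_r^{(p)}(R)} .
\]
\end{proposition}

\noindent\textbf{Proof:} Since $\rho(D_\varepsilon,R)\le\pi\varepsilon^2$,
letting $R\to\infty$ in \eqref{allp} gives
$\delta_p(D_\varepsilon)\le\pi\varepsilon^2/\|\ell_r\|_p^p$. Testing with
$f=h_r$ and using \eqref{ell} gives
$\delta_p(D_\varepsilon)\ge\|\ell_r\|_p^{-p}\int_{D_\varepsilon}|\ell_r|^p$.
The last integral is $\pi\varepsilon^2(1+o(1))$ because $\ell_r(0)=1$.
\hfill$\Box$

\medskip
We have $|\ell_r|\le1$, and $0<|\ell_r|<1$ on a set of positive measure. Hence
$\|\ell_r\|_p^p$ is strictly decreasing in $p$.

\begin{corollary}\label{cor:false}
Let $p>2$ and $r\in\mathbb N_0$. If $R$ is large and $\varepsilon$ is then
taken small,
\[
\delta_p(D_\varepsilon)>\frac{\rho(D_\varepsilon,R)}{C_r(R)}
\ge\frac{A_r(D_\varepsilon,R)}{C_r(R)} .
\]
\end{corollary}

\noindent\textbf{Proof:} As $R\to\infty$, $C_r(R)$ tends to
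$\|\ell_r\|_2^2>\|\ell_r\|_p^p$. Take $R$ with $C_r(R)>\|\ell_r\|_p^p$ and
apply Proposition~\ref{prop:one}. \hfill$\Box$

\medskip
For a numerical instance, take $r=0$, $p=4$, $R=1$, $f=h_0$ and
$\pi\varepsilon^2=1/2$. The share of $\|V_{h_0}f\|_4^4$ carried by
$D_\varepsilon$ is $1-e^{-1}>0.63$, whereas
$\rho/C_0=\frac12(1-e^{-\pi})^{-1}<0.53$.

\begin{remark}\label{rem:interp}
The case $p>1$ of \eqref{AS} is deduced in \cite{AS} from
\cite[Corollary 1]{AS}. That corollary interpolates an $L^1$ bound with the
trivial $L^\infty$ bound, with no loss in the constant, although the bounds
are used only on subspaces. Such a principle would give
$\delta_p(\Delta)\le\delta_1(\Delta)$. By Proposition~\ref{prop:one}, this
fails on small discs for every $p>1$. For $r=0$ the failure is also visible in
the exact value $\delta_p(D_\varepsilon)=1-e^{-p\pi\varepsilon^2/2}$, which
follows from the Faber--Krahn inequality of Nicola and Tilli \cite{NT}.
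\end{remark}

\subsection{Two small discs}

The next example shows that the exponent $2-p$ in \eqref{main2} cannot be
replaced by $1$ throughout $1\le p\le2$.

\begin{proposition}\label{prop:two}
Let $r=0$ and $\Delta_\varepsilon:=(2+D_\varepsilon)\cup(-2+D_\varepsilon)$.
For all small $\varepsilon>0$,
\[
\delta_p(\Delta_\varepsilon)>\frac{A_0(\Delta_\varepsilon,3)}{C_0(3)}
\]
for $p=2$ and for all $p$ in a neighborhood of $2$.
\end{proposition}

\noindent\textbf{Proof:} Let $\varepsilon\le1/8$. We first show that
$A_0(\Delta_\varepsilon,3)\le\pi\varepsilon^2$. If $w+D_3$ meets at most one
of the two discs, the integral defining $A_0$ is at most $\pi\varepsilon^2$.
Suppose that it meets both. The discs are at distance $4-2\varepsilon$ from
each other, so every $z\in\Delta_\varepsilon$ satisfies
$|w-z|\ge1-2\varepsilon\ge3/4$. Then $\ell_0(w-z)\le e^{-9\pi/32}<1/2$, and
the integral is again at most $\pi\varepsilon^2$. Consequently,
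\[
\frac{A_0(\Delta_\varepsilon,3)}{C_0(3)}\le\frac{\pi\varepsilon^2}{1-e^{-9\pi}} .
\]
Now let $f(t):=h_0(t-2)+h_0(t+2)$. The inner product of the two summands is
$e^{-8\pi}$. Hence $V_{h_0}f(\pm2)=1+e^{-8\pi}$ and
$\|V_{h_0}f\|_2^2=2(1+e^{-8\pi})$, so that
\[
\frac{\|V_{h_0}f\cdot\chi_{\Delta_\varepsilon}\|_2^2}{\|V_{h_0}f\|_2^2}
=\pi\varepsilon^2\big(1+e^{-8\pi}+o(1)\big),\qquad\varepsilon\to0 .
\]
Since $(1+e^{-8\pi})(1-e^{-9\pi})>1$, the claim follows for $p=2$. For fixed
$\varepsilon$, the corresponding quotient of $L^p$ integrals is continuous in
$p$, because $V_{h_0}f$ is a Schwartz function. The strict inequality
therefore persists near $p=2$. \hfill$\Box$

\section{Further questions}\label{sec:questions}

\begin{enumerate}
\item Is there any $p\in(1,2)$ for which
$\delta_p(\Delta)\le A_r(\Delta,R)/C_r(R)$ holds for all $r$, $R$ and
$\Delta$? If so, which are these exponents?
\item For fixed $R<\infty$, what is the largest $c$ such that
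$\delta_p(\Delta)\le\rho(\Delta,R)/c$ for all $\Delta$? By \eqref{allp} and
Proposition~\ref{prop:one}, it lies between $C_r^{(p)}(R)$ and
$\|\ell_r\|_p^p$.
\end{enumerate}

\end{document}
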